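\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\balpha}{\boldsymbol\alpha}
\newcommand{\bbeta}{\boldsymbol\beta}
\newcommand{\bh}{\mathbf h}
\newcommand{\sU}{\mathsf U}
\newcommand{\sL}{\mathsf L}
\newcommand{\ov}{\overline}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}
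\DeclareMathOperator{\rk}{rk}

\title[Bilinear forms and multilinear congruences]{Optimal Type-I bounds and bilinear forms with Kloosterman sums in function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{function field, bilinear form, Kloosterman sum, Gauss sum, additive energy, Hasse derivative}
\subjclass[2020]{11T06, 11T23, 11L05}

\begin{document}

\begin{abstract}
Let $q$ be any fixed prime power and let $F\in\F_q[T]$ be any polynomial of degree $r$. We prove a bound for Type-I bilinear forms of Kloosterman sums modulo $F$ which is best possible, up to a factor $q^{o(r)}$, for all lengths of summation. In the P\'olya--Vinogradov range it saves $q^{r/4}$, where Bagshaw saved $q^{r/8}$. For odd $q$ we also save $q^{r/16}$ when both weights are arbitrary. These results come from a new theorem on multilinear congruences, which also gives the optimal bound for every additive energy of the inverses of an interval.
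\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many problems on moments of $L$-functions and on divisor functions lead to the bilinear forms
\[
\sum_{s\le M}\sum_{t\le N}\alpha_s\beta_t\sum_{x\in(\mathbb Z/c\mathbb Z)^*}\exp\big(2\pi i(sx+t\ov x)/c\big).
\]
They are said to be of Type I if $\beta_t=1$, and of Type II in general. The usual test of an estimate is its saving over the Weil bound in the P\'olya--Vinogradov range $M=N=c^{1/2}$. Type-I sums to arbitrary moduli were treated by Kerr, Shparlinski, Wu and Xi \cite{KSWX}. For Type-II sums, Kowalski, Michel and Sawin \cite{KMS} saved $c^{1/64}$ for prime $c$, and Blomer and Pascadi \cite{BP} recently saved $c^{1/32}$ for all $c$.

Following Macourt and Shparlinski \cite{MS}, Bagshaw \cite{B1} studied the analogous sums modulo a polynomial $F\in\F_q[T]$ of degree $r$, with $q$ fixed. He saved $q^{r/8}$ for Type-I sums in the P\'olya--Vinogradov range. Since then, Sawin and Shusterman \cite{SS} have obtained square-root cancellation in short sums of trace functions to square-free moduli, up to a factor $C^r$ with $C>1$ independent of $q$. This is very strong for large $q$. However, for each fixed $q$ it loses a power of the modulus, and for small $q$ it is trivial.

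Here we prove the optimal Type-I bound for every $q$, every $F$ and all lengths (Theorem~\ref{thm:I}). We do the same when $s$ runs over an arbitrary set (Theorem~\ref{thm:sets}). We also bound Type-II sums, with twice the exponent of saving that \cite{BP} gives over $\mathbb Z$ (Theorem~\ref{thm:II}), and we improve the results of \cite{B1} on Gauss sums (Theorem~\ref{thm:gauss}).

As in \cite{B1,KSWX}, the sums are reduced to counting solutions of congruences. What is new is the way these are counted (Theorem~\ref{thm:multi}). We regard polynomials in the Hasse derivatives of the unknowns as functions on a set of solutions. The congruences force a space of such functions to grow slowly with the degree. On the other hand, the identity $y(T)^q=y(T^q)$ shows that slow growth is possible only if the set is small.

The argument borrows a lemma of Levi \cite{Levi} from differential algebra, and Petridis's proof \cite{Pet} of Pl\"unnecke's inequality. It is also guided by the determinant method \cite{BoP}, by the use of Frobenius in \cite{SV}, and by the theory of jet differentials \cite{Dem}. For Type-II sums we use the link with $\mathrm{SL}_2$ exploited by Shkredov \cite{Shk} and Pascadi \cite{Pas}, together with a form of the multiplicity argument of Sarnak and Xue \cite{SX}.

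\section{Notation}

\subsection{General notation}
Throughout, $q$ is a fixed prime power and $F\in\F_q[T]$ has degree $r\ge1$. We put $\cR=\F_q[T]/\langle F\rangle$. The inverse of $x$ modulo $F$ is $\ov x$, and variables that are inverted are always coprime to $F$. We write $\deg_Fx$ for the degree of the remainder of $x$ modulo $F$, with $\deg0=-\infty$. The $\ell^\sigma$-norm of a sequence of complex weights $\balpha$ is $\|\balpha\|_\sigma$.

An \emph{interval of size $q^m$}, where $m\ge0$, is a translate of the \emph{initial} interval $\{x:\deg x<m\}$. We reserve the notation
\[
\cI_m=\{s_0+s:\deg s<m\},\qquad \cI_n=\{t_0+t:\deg t<n\},
\]
with $s_0,t_0\in\F_q[T]$ arbitrary.

Implied constants may depend on $q$ and on the integers $k$ and $\ell$ below. An inequality $X\le q^{o(r)}Y$ means that $X\ll_\eta q^{\eta r}Y$ for every $\eta>0$, uniformly in all other parameters.

\subsection{Modular congruences}
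Let $H_{F,a}(\cI_m,\cI_n)$ be the number of pairs $(x_1,x_2)\in\cI_m\times\cI_n$ with $x_1x_2\equiv a\Mod F$. Let $E^{\inv}_{F,k}(\cI_m)$ be the number of solutions to
\[
\ov{x_1}+\dots+\ov{x_k}\equiv\ov{x_{k+1}}+\dots+\ov{x_{2k}}\Mod F,\qquad x_i\in\cI_m.
\]
For a set of indices $I$ we write $x_I=\prod_{i\in I}x_i$. A \emph{box} is a product of intervals. A \emph{slice} of a box is a subset obtained by fixing one coordinate.

\subsection{Exponential function in function fields}
Let $p$ be the characteristic of $\F_q$. We set $e_F(x)=\exp(2\pi i\operatorname{Tr}_{\F_q/\F_p}(c)/p)$, where $c$ is the coefficient of $T^{-1}$ in the expansion of $x/F$ in $\F_q((1/T))$. The Kloosterman and Gauss sums are
\[
K_F(s,t)=\sum_{x\in\cR^*}e_F(sx+t\ov x),\qquad G_F(s,t)=\sum_{x\in\cR}e_F(sx+tx^2).
\]

\section{Main results}

In this section $1\le m,n\le r$, and $\cS$ is an arbitrary set of polynomials of degree less than $r$.

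\subsection{Bilinear forms with Kloosterman sums}
We begin with the Type-I sums
\[
\cK_{F,a}(\balpha;\cI_m,\cI_n)=\sum_{s\in\cI_m}\sum_{t\in\cI_n}\alpha_sK_F(s,at).
\]
Savings are measured against $\|\balpha\|_2q^{m/2+n+r/2}$, which is what results if each Kloosterman sum is replaced by $q^{r/2}$. For $\gcd(a,F)=1$, \cite[Theorem~3.4]{B1} gives
\[
|\cK_{F,a}(\balpha;\cI_m,\cI_n)|\le\|\balpha\|_2\,q^{o(r)}\big(q^{(r+m+n)/2}+q^r+\Delta\big),
\]
where $\Delta$ is any of $q^{r+m/4}$, $q^{r+n/4}+q^{r/2+n}$ and, for odd $q$, $q^{3r/4+n}$. We remove $\Delta$ altogether.

\begin{thm}\label{thm:I}
For every $q$, every $F$, every $a\not\equiv0\Mod F$, all intervals $\cI_m,\cI_n$ and all weights $\balpha$ on $\cI_m$,
\[
|\cK_{F,a}(\balpha;\cI_m,\cI_n)|\le\|\balpha\|_2\,q^{o(r)}\big(q^{(r+m+n)/2}+q^r\big).
\]
Whenever $\gcd(a,F)=1$, $n<r$ and the intervals are initial, some $\balpha\ne0$ attains this bound up to a factor $q^{o(r)}$.
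\end{thm}

For $m+n\ge r$ this is square-root cancellation in $t$, on average over $s$. At $m=n=r/2$ the saving is $q^{r/4}$ in place of $q^{r/8}$. For $m+n<r$ the term $q^r$ is already attained at $s=0$. One expects better if $s$ is restricted to be coprime to $F$. For square-free $F$ and large $q$ such an improvement follows from \cite{SS}, but our method does not give it.

Next we replace $\cI_m$ by $\cS$.

\begin{thm}\label{thm:sets}
Fix $k\ge1$. For every $q$, every $F$, every $a$ coprime to $F$ and all weights $\balpha$ on $\cS$,
\[
|\cK_{F,a}(\balpha;\cS,\cI_n)|\le\|\balpha\|_{2k/(2k-1)}\,q^{o(r)}\big(q^{(r+n)/2+r/(2k)}+q^r\big).
\]
If $\#\cS=q^r$, $n<r$ and $\cI_n$ is initial, then some $\balpha\neq0$ attains this bound up to a factor $q^{o(r)}$.
\end{thm}

For bounded weights with $\#\cS=q^n=q^{r/2}$, the choice $k=2$ saves $q^{r/8}$. The saving in \cite[Remark~3.3]{B1} is $q^{r/16}$, for irreducible $F$.

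We now turn to Type-II sums. Some coprimality condition is needed here, because $K_F(0,0)=\#\cR^*$.

\begin{thm}\label{thm:II}
Suppose that $q$ is odd or that $F$ is square-free. Let $\gcd(a,F)=1$ and $n\le m$. Let $\balpha$ and $\bbeta$ be weights on $\cI_m$ and $\cI_n$, with $\alpha_s=0$ unless $\gcd(s,F)=1$. Then
\begin{multline*}
\Big|\sum_{s\in\cI_m}\sum_{t\in\cI_n}\alpha_s\beta_tK_F(s,at)\Big|\\
\le\|\balpha\|_2\|\bbeta\|_2\,q^{o(r)}\big(q^{15r/16}+q^{(7r+m)/8}+q^{(5r+3m+2n)/8}\big).
\end{multline*}
\end{thm}

When $m=n$, the trivial bound is $\|\balpha\|_2\|\bbeta\|_2\min\{q^r,q^{m+r/2+o(r)}\}$. We improve on it for $7/16<m/r<3/5$, and save $q^{r/16}$ at $m=r/2$. Over $\mathbb Z$, the corresponding range in \cite[Theorem~1.1]{BP} is $(13/28,7/12)$ and the exponent is $1/32$. We do not expect Theorem~\ref{thm:II} to be sharp. Indeed, for irreducible $F$ and large $q$, a larger saving can be derived from \cite{SS}.

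\subsection{Bilinear forms with Gauss sums}
For Gauss sums we have the following.

\begin{thm}\label{thm:gauss}
Fix $k\ge1$. Let $q$ be odd, $F$ irreducible and $\gcd(a,F)=1$. For all weights $\balpha$ on $\cS$ and $\bbeta$ on $\cI_n$,
\[
\Big|\sum_{s\in\cS}\sum_{\substack{t\in\cI_n\\ F\nmid t}}\alpha_s\beta_tG_F(s,at)\Big|
\le\|\balpha\|_{2k/(2k-1)}\|\bbeta\|_\infty\,q^{r/2+o(r)}\big(q^{n/2+r/(2k)}+q^n\big).
\]
\end{thm}

Suppose that the weights are bounded and $\#\cS=q^m$. Taking $k=\lceil r/n\rceil$ saves $q^{m/(2k)}$, so there is a power saving as soon as $m,n\ge\eta r$ for some fixed $\eta>0$. For $m=n$, \cite[Theorems~3.6--3.8]{B1} need $n>r/3$, or $n>r/4$ if $\cS$ is an interval. At $m=n=r/2$ we save $q^{r/8}$, against $q^{r/16}$ and $q^{3r/32}$ there.

\section{Preliminaries}

\subsection{Exponential sums over intervals and divisors}
For $0\le m\le r$ we have, by \cite[Corollary~4.2]{B1},
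\begin{equation}\label{eq:orth}
\sum_{\deg x<m}e_F(xy)=\begin{cases}q^m,&\deg_Fy<r-m,\\0,&\text{otherwise.}\end{cases}
\end{equation}
By \cite[Lemma~1]{CS}, $F$ has at most $q^{o(r)}$ divisors. In particular $\#\cR^*\ge q^{r-o(r)}$.

\subsection{Hasse derivatives}
Let $\K$ be an algebraic closure of $\F_q$. The Hasse derivatives on $\K((1/T))$ are defined termwise by $D_jT^i=\binom ijT^{i-j}$. They preserve $\K[T]$ and $\K(T)$, do not increase degrees, and satisfy
\[
D_j(fg)=\sum_{i=0}^jD_if\,D_{j-i}g,\qquad D_iD_j=\binom{i+j}iD_{i+j}.
\]
For a polynomial $f$, Taylor's formula reads $f(Z)=\sum_j(D_jf)(T)(Z-T)^j$.

The first lemma uses Frobenius to trade a derivative for derivatives of lower order.

\begin{lem}\label{lem:frob}
Let $Q>1$ be a power of $q$, let $j\ge0$, and let $b,c\ge0$ satisfy $b+c=j+1$. There are $\phi_l,\psi_l\in\K(T)$ such that, for every $y\in\F_q[T]$,
\[
\widetilde y=\sum_{l<b}\phi_lD_ly+\sum_{l<c}\psi_l(D_ly)^Q
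\]
is a polynomial with $\widetilde y(\xi)=(D_jy)(\xi)$ for all $\xi\in\F_Q$.
\end{lem}

\begin{proof}
Divide $y(Z)$ by $(Z-T)^b(Z-T^Q)^c$ in $\K[T][Z]$, and let $\widetilde y\in\K[T]$ be the coefficient of $Z^j$ in the remainder. At $T=\xi$ the divisor becomes $(Z-\xi)^{j+1}$, so $\widetilde y(\xi)=(D_jy)(\xi)$. By the Chinese remainder theorem over $\K(T)$, the remainder is a fixed linear function of $(D_ly)(T)$ for $l<b$ and of $(D_ly)(T^Q)=(D_ly)^Q$ for $l<c$.
\end{proof}

From now on $\Sigma$ is a non-empty finite set and $\cA$ is the algebra of maps $\Sigma\to\K[T]$. The $D_j$ act on $\cA$ pointwise, and the degree of an element is the largest degree of its values.

Given $x_1,\dots,x_\ell\in\cA$, we call $D_{j_1}x_1\cdots D_{j_\ell}x_\ell$ a \emph{block} of weight $j_1+\dots+j_\ell$, and we give $D_j(x_1\cdots x_\ell)$ the weight $j$. The case $\ell=2$ of the next lemma is due to Levi \cite{Levi} in characteristic zero. We give a proof by duality, in the manner of \cite{FS}, which works in any characteristic.

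\begin{lem}\label{lem:levi}
A product of $d$ blocks of total weight $w$ is a $\K$-linear combination of products of $d$ factors of total weight $w$, in which at most $(\ell-1)\sqrt w$ factors are blocks and all others have the form $D_j(x_1\cdots x_\ell)$.
\end{lem}

\begin{proof}
The case $\ell=1$ is trivial. For $\ell=2$, take indeterminates $X_j,X_j'$ of weight $j$. Put $X(t)=\sum X_jt^j$ and $X'(t)=\sum X'_jt^j$, and write $X(t)X'(t)=\sum Z_jt^j$. We claim that if $d^2>w$, then the space of polynomials of bidegree $(d,d)$ and weight $w$ is spanned by the products of some $Z_j$ with a monomial.

Let $\Phi$ be a linear form on this space which kills all such products, extended by zero to the other weights. Then
\[
\Phi\big(X(t_1)\cdots X(t_d)X'(t_1')\cdots X'(t_d')\big)
\]
is a form of degree $w$ which vanishes whenever $t_i=t_j'$. It is therefore divisible by $d^2>w$ distinct linear forms, and so is zero. Hence $\Phi=0$, which proves the claim. Applying the claim repeatedly settles the case $\ell=2$.

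For $\ell>2$, first apply the lemma to $x_1,\dots,x_{\ell-1}$. Then apply the case $\ell=2$ to the pair $x_1\cdots x_{\ell-1}$, $x_\ell$. This leaves at most $\sqrt w$ factors $D_i(x_1\cdots x_{\ell-1})D_jx_\ell$, which we expand into blocks.
\end{proof}

\subsection{Stable spaces}
In the rest of this section and in the proof of Theorem~\ref{thm:multi}, $r$ is large and
\[
\varepsilon=(\log r)^{-1/4},\qquad\lambda=\varepsilon r,\qquad L=\lceil\lambda\rceil.
\]
For a $\K$-subspace $V\subseteq\cA$, let $\K(T)V$ be its span in $\K(T)^\Sigma$, and let $\rk V$ be the dimension of this span over $\K(T)$. If all elements of $V$ have degree at most $h$, then restriction to a suitable set of $\rk V$ points shows that
\begin{equation}\label{eq:rank}
\rk V\le\dim V\le(h+1)\rk V.
\end{equation}

A \emph{graded space} is a finite-dimensional $\K$-subspace $V=\bigoplus_{w\ge0}V_wu^w$ of $\cA[u]$, where $V_w\subseteq\cA$. We call $w$ the weight, and put
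\[
V_{\le w}=\sum_{v\le w}V_v\subseteq\cA,\qquad\mu(V)=\sum_w\exp(-w/\lambda)\dim V_w.
\]
Clearly
\begin{equation}\label{eq:mu}
\dim V_{\le w}\le\exp(w/\lambda)\mu(V).
\end{equation}
We say that $V$ is \emph{$h$-bounded} if its elements have degree at most $h$ in each of $T$ and $u$. It is \emph{stable} if it is preserved by all the operators $\partial_j=u^jD_j$. The product of two spaces is the span of the products of their elements. Sums and products of stable spaces are stable. For $y\in\cA$, we let $Y(y)$ be the stable space spanned by $1$ and all $u^jD_jy$, $j\ge0$.

The following lemma adapts the argument of Petridis \cite{Pet}. For other versions in vector spaces, see \cite{Lec}.

\begin{lem}\label{lem:pet}
Let $E$ and $B$ be stable spaces with $\mu(EB)\le K\mu(E)$, where $K>0$. Then there is a stable space $X\subseteq E$ such that $\mu(X)\ge\mu(E)/2$ and $\mu(CXB)\le2K\mu(CX)$ for every stable space $C$.
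\end{lem}

\begin{proof}
The quantity $\mu(XB)-2K\mu(X)$ takes finitely many values on the stable subspaces $X\subseteq E$. Choose $X$ to minimize it. Comparison with $E$ gives $\mu(X)\ge\mu(E)/2$. For every stable $X'\subseteq X$ we have
\begin{equation}\label{eq:min}
\mu(XB)-\mu(X'B)\le2K\big(\mu(X)-\mu(X')\big).
\end{equation}

Take a homogeneous basis $c_1,c_2,\dots$ of $C$ with weights $w_1\ge w_2\ge\cdots$. Let $C_i$ be the span of $c_1,\dots,c_i$, with $C_0=0$. For $j\ge1$ we have $\partial_jc_i\in C_{i-1}$, so each $C_i$ is stable. The graded space
\[
X^{(i)}=\{x\in X:c_ix\in C_{i-1}X\}
\]
is also stable, because $c_i\partial_jx=\partial_j(c_ix)-\sum_{l=1}^j\partial_lc_i\,\partial_{j-l}x$.

Multiplication by $c_i$ induces an isomorphism $X/X^{(i)}\to C_iX/C_{i-1}X$ and a surjection $XB/X^{(i)}B\to C_iXB/C_{i-1}XB$. Both raise weights by $w_i$. Hence \eqref{eq:min} gives
\[
\mu(C_iXB)-\mu(C_{i-1}XB)\le2K\big(\mu(C_iX)-\mu(C_{i-1}X)\big),
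\]
and we sum over $i$.
\end{proof}

\subsection{Spaces of slow growth}
The \emph{support} of $V\subseteq\cA$ is the set of points of $\Sigma$ at which some element of $V$ is non-zero. The next lemma is the main step of the paper. It says that a slowly growing space is almost as large as its support.

\begin{lem}\label{lem:growth}
Let $y:\Sigma\to\F_q[T]$ be injective with $\deg y<r$, and put $Y=Y(y)$. Let $X\ne0$ be an $r^2$-bounded stable space such that $\mu(CXY^L)\le r^8\mu(CX)$ for every stable space $C$. Then, for any $W\ge0$, the support $S$ of $X_{\le W}$ satisfies
\[
\#S\le\exp\big(W/\lambda+O(\lambda)\big)\mu(X).
\]
\end{lem}

\begin{proof}
Since $1\in Y$, iterating the hypothesis gives, for all stable $C$ and all $d\ge0$,
\begin{equation}\label{eq:iter}
\mu(CXY^d)\le r^{8\lceil d/L\rceil}\mu(CX).
\end{equation}
Put $N=qr$, $\kappa=\lceil\varepsilon^2r\rceil$ and $h=3qr^2$. For an integer $0\le t\le r$, let $P_t$ be spanned by $1$ and the elements
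\begin{equation}\label{eq:gens}
u^{\kappa+i}D_jy,\qquad0\le j<r,\quad\max\{0,j-t\}\le i\le j.
\end{equation}
Then $P_t$ is stable and $XP_t^N$ is $h$-bounded. Write $\mu_t=\mu(XP_t^N)$.

\emph{Step 1: the two ends.} We have $P_0^N\subseteq\sum_{i=0}^Nu^{i\kappa}Y^N$. So by \eqref{eq:iter},
\begin{equation}\label{eq:mu0}
\mu_0\le(N+1)r^{8\lceil N/L\rceil}\mu(X)\le\exp(O(\lambda))\mu(X).
\end{equation}

Let $y^{[i]}:\Sigma\to\F_q$ be the coefficient of $T^i$ in $y$. By Taylor's formula it is a $\K[T]$-linear combination of the $D_jy$. As $y$ is injective, the indicator function of $\sigma\in\Sigma$ equals
\[
\prod_{i<r}\Big(1-\big(y^{[i]}-y^{[i]}(\sigma)\big)^{q-1}\Big).
\]
This lies in $\K(T)(P_r^N)_{\le N\kappa}$, because $u^\kappa D_jy\in P_r$ for all $j$. Hence $(XP_r^N)_{\le W+N\kappa}$ has rank at least $\#S$. Since $N\kappa\ll\lambda^2$, \eqref{eq:mu} gives
\begin{equation}\label{eq:mur}
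\#S\le\exp\big(W/\lambda+O(\lambda)\big)\mu_r.
\end{equation}

We shall show that for each $1\le t\le r$ there is an integer $1\le\delta\le\kappa$ with
\begin{equation}\label{eq:step}
\mu_t\le\exp(O(\varepsilon\delta))\mu_{t'},\qquad t'=\max\{0,t-\delta\}.
\end{equation}
If we iterate this from $t=r$ down to $0$, the steps $\delta$ add up to at most $r+\kappa$. So $\mu_r\le\exp(O(\lambda))\mu_0$, and the lemma follows from \eqref{eq:mu0} and \eqref{eq:mur}.

\emph{Step 2: specialization at a point of small degree.} Let $V=XP_t^N$. By \eqref{eq:rank} there is a weight $w$ for which $\rho=\rk V_w$ satisfies
\begin{equation}\label{eq:rho}
\mu_t\le(h+1)^2\exp(-w/\lambda)\rho.
\end{equation}
Choose $v_1,\dots,v_\rho\in V_w$ and $\sigma_1,\dots,\sigma_\rho\in\Sigma$ with $\Delta=\det(v_i(\sigma_j))\ne0$. Then $\Delta$ is a polynomial of degree at most $\rho h$.

Put $e_0=\lfloor\frac13\log_qr\rfloor$. For each $1\le e\le e_0$, at least $q^e/2$ elements of $\K$ have degree exactly $e$ over $\F_q$. Counting the zeros of $\Delta$, we find $Q=q^e\le r^{1/3}$ and $\xi\in\F_Q$ with
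\[
\operatorname{ord}_\xi\Delta\le2\rho h/(Qe_0).
\]

Let $\nu=\lfloor4h/(Qe_0)\rfloor$, and let $\Omega\subseteq\K^\Sigma$ be the image of $V_{\le w+\nu}$ under $T\mapsto\xi$. Since $V$ is stable, the Taylor coefficients of each $v_i$ at $\xi$ lie in $\Omega$ up to order $\nu$. Expand $\Delta$ multilinearly using these Taylor series. A non-zero term involves at most $\dim\Omega$ coefficients of order at most $\nu$. Hence $\operatorname{ord}_\xi\Delta\ge(\nu+1)(\rho-\dim\Omega)$, and so
\begin{equation}\label{eq:Omega}
\dim\Omega\ge\rho/2.
\end{equation}

\emph{Step 3: lifting by Frobenius.} Take $\delta=\lfloor\kappa/Q\rfloor$. For a generator \eqref{eq:gens} of $P_t$ we have $j\le t'+i+\delta$. So we can write $j+1=b+c$ with $0\le b\le t'+i+1$ and $0\le c\le\delta$. For $l<b$ we have $D_ly\in(P_{t'})_{\le\kappa+i}$. For $l<c$ we have $(D_ly)^Q\in(Y^Q)_{\le\kappa}$. By Lemma~\ref{lem:frob}, $D_jy$ therefore agrees at $T=\xi$ with an element of $\cA\cap\K(T)(P_{t'}Y^Q)_{\le\kappa+i}$.

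Taking products, we see that each element of $\Omega$ is the value at $\xi$ of an element of $\cA\cap\K(T)(XP_{t'}^NY^{QN})_{\le w+\nu}$. Elements of $\cA$ whose values at $\xi$ are independent over $\K$ are independent over $\K(T)$. So \eqref{eq:mu} and \eqref{eq:iter} give
\[
\dim\Omega\le\exp\big((w+\nu)/\lambda\big)\,r^{8\lceil QN/L\rceil}\mu_{t'}.
\]
Together with \eqref{eq:rho} and \eqref{eq:Omega}, this shows that
\[
\log(\mu_t/\mu_{t'})\le\nu/\lambda+O(Q\varepsilon^{-1}\log r).
\]
Finally,
\[
\frac\nu\lambda\ll\frac r{\varepsilon Q\log r}=\frac{\varepsilon^3r}Q\ll\varepsilon\delta,\qquad
\frac{Q\log r}\varepsilon\le r^{1/3}(\log r)^2\ll\varepsilon\delta.
\]
This proves \eqref{eq:step}.
\end{proof}

\section{Counting solutions to modular congruences}

\subsection{Multilinear congruences}
Fix $\ell\ge1$. Let $\cM$ be a family of non-empty sets with union $\{1,\dots,\ell\}$. Let $\cN$ consist of all proper subsets of members of $\cM$, including the empty set.

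\begin{thm}\label{thm:multi}
Let $\cJ_1,\dots,\cJ_\ell$ be intervals of sizes $q^{m_1},\dots,q^{m_\ell}$. Let $c_I,c_{I,J}\in\F_q[T]$, and suppose that
\[
\deg\gcd(c_I,F)+\sum_{i\in I}m_i\le r\qquad(I\in\cM).
\]
Then the solutions in $\cJ_1\times\dots\times\cJ_\ell$ of the system
\begin{equation}\label{eq:system}
c_Ix_I\equiv\sum_{J\in\cN}c_{I,J}x_J\Mod F\qquad(I\in\cM)
\end{equation}
lie in a union of at most $q^{o(r)}$ slices. For $r\ge2$, one can take $O(r/(\log r)^{1/4})$ in place of $o(r)$.
\end{thm}

\begin{proof}
We may assume that $r$ is large. Let $C_0$ be a large integer depending only on $\ell$.

\emph{Step 1: reductions.} If some $m_i$ is less than $C_0L$, there is nothing to prove. Otherwise we cut each $\cJ_i$ into $q^{C_0L}$ intervals and treat the $\exp(O(\lambda))$ resulting boxes separately. Translation preserves the shape of \eqref{eq:system}, so we may take the intervals to be initial. After multiplying each congruence by a suitable polynomial and reducing modulo $F$, we may also assume that $c_I=\gcd(c_I,F)$ and $\deg c_{I,J}<r$.

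Take a maximal set of solutions, no two of which agree in any coordinate. Every solution lies in a slice through one of its points. So it suffices to prove that $\#\Sigma\le\exp(O(\lambda))$ for each non-empty set $\Sigma$ of solutions on which every coordinate is injective.

We view the $x_i$ as elements of $\cA$. For $I\in\cM$ put
\[
\theta_I=c_I/F\ne0,\qquad\omega_I=\sum_{J\in\cN}c_{I,J}x_J/F,\qquad z_I=\theta_Ix_I-\omega_I.
\]
Then
\begin{equation}\label{eq:z}
z_I\in\cA,\qquad\deg(\theta_Ix_I)\le-C_0L,\qquad\deg\omega_I\le r.
\end{equation}
Define the stable spaces
\[
Y_I=\prod_{i\in I}Y(x_i),\qquad A=\sum_{I\in\cM}Y_I,\qquad B=\sum_{J\in\cN}Y_J,\qquad E=A^r,
\]
where $Y_\emptyset=\K$. We have $B\subseteq A$. The space $A$ is $r$-bounded, so $E$ is $r^2$-bounded.

\emph{Step 2: the space $E$ is small.} The space $E_w$ is spanned by monomials of weight $w$ in the $D_jx_i$, in which each $D_0x_i$ occurs at most $r$ times. We use the inequality $\prod_{j\ge1}(1-\exp(-j\tau))^{-1}\le\exp(\pi^2/(6\tau))$, valid for $\tau>0$. It gives
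\[
\sum_w\exp\big(-w/(2\lambda)\big)\dim E_w\le(r+1)^\ell\exp(\pi^2\ell\lambda/3)\le\exp(4\ell\lambda).
\]
With $W=10\ell\lambda^2$, it follows that
\begin{equation}\label{eq:small}
1\le\mu(E)\le\exp(4\ell\lambda),\qquad\sum_{w>W}\exp(-w/\lambda)\dim E_w\le\exp(-\lambda).
\end{equation}
The same holds for the restriction $E|_{\Sigma'}$ to any non-empty $\Sigma'\subseteq\Sigma$. At the cost of a factor $\exp(4\ell\lambda)$, we may thus replace $\Sigma$ by a subset maximizing $\#\Sigma'/\mu(E|_{\Sigma'})$. We then have
\begin{equation}\label{eq:extremal}
\mu(E|_{\Sigma'})\ge\mu(E)\,\#\Sigma'/\#\Sigma\qquad(\Sigma'\subseteq\Sigma).
\end{equation}

\emph{Step 3: the congruences force slow growth.} Let $L'=2^\ell L$ and $E'=A^{r-L'}B^{L'}$, and fix $w\le W$. Expand the elements of $E'_{\le w}$ in powers of $T$. Let $\cU\subseteq\K(T)^\Sigma$ be the $\K(T)$-span of all their coefficients, which are vectors in $\K^\Sigma$. Then $\cU$ contains $E'_{\le w}$. Being spanned by constant vectors, it also contains the polynomial part of each of its elements. We claim that
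\begin{equation}\label{eq:claim}
(A^{r-t}B^t)_v\subseteq\cU\qquad(0\le v\le w,\ 0\le t\le L').
\end{equation}
We use induction on $v$ and, for fixed $v$, descending induction on $t$. The case $t=L'$ is clear, so let $t<L'$.

The space $A$ is spanned by $B$ and by the blocks in the variables $(x_i)_{i\in I}$, $I\in\cM$, each placed in its weight. By the case $t+1$, we need only treat products of $t$ homogeneous elements of $B$ and $r-t$ blocks. Apply Lemma~\ref{lem:levi} to the blocks belonging to each $I$. This reduces us to elements
\[
M=M_0\prod_{i=1}^bD_{j_i}(x_{I_i}),\qquad I_i\in\cM,\quad M_0\in(A^{r-b-t}B^t)_{v-j_1-\dots-j_b},
\]
where $r-b\le L'+2^\ell\ell\sqrt W\ll L$. We compare $M$ with
\[
\Psi=M_0\prod_{i=1}^bD_{j_i}z_{I_i}=M_0\prod_{i=1}^b\big(D_{j_i}(\theta_{I_i}x_{I_i})-D_{j_i}\omega_{I_i}\big)\in\cA.
\]
The Leibniz rule gives
\[
D_j(\theta_Ix_I)-\theta_ID_jx_I\in\K(T)A_{\le j-1},\qquad D_j\omega_I\in\K(T)B_{\le j}.
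\]
Therefore, by the induction hypotheses,
\[
\Psi-\theta_{I_1}\cdots\theta_{I_b}M\in\K(T)E_{\le v-1}+\K(T)(A^{r-t-1}B^{t+1})_v\subseteq\cU.
\]

It remains to show that $\Psi\in\cU$. Multiply out the product defining $\Psi$. A term with at least $L'$ factors $D_j\omega_I$ lies in $\K(T)E'_{\le v}\subseteq\cU$. By \eqref{eq:z}, any other term has degree at most
\[
(r-b+L')r-(b-L')C_0L.
\]
This is negative if $C_0$ is large enough, since $r-b+L'\ll L$ and $b-L'\ge r/2$. So $\Psi$ is the polynomial part of an element of $\cU$, and \eqref{eq:claim} is proved.

In particular $E_w\subseteq\cU$, so that $\rk E_w\le(r^2+1)\dim E'_{\le w}$. By \eqref{eq:rank} and \eqref{eq:mu},
\[
\exp(-w/\lambda)\dim E_w\le(r^2+1)^2\mu(E').
\]
Summing over $w\le W$ and using \eqref{eq:small}, we obtain $\mu(E)\ll r^6\mu(E')$.

\emph{Step 4: conclusion.} By the pigeonhole principle, $E'\subseteq\sum_{J\in\cN}A^{r-L}Y_J^L$. Hence for some $J\in\cN$ the subspace $E^*=A^{r-L}Y_J^L$ of $E$ satisfies $\mu(E)\le r^7\mu(E^*)$. Choose $i\notin J$ such that $J\cup\{i\}$ lies in a member of $\cM$, and put $Y=Y(x_i)$. Then $E^*Y^L\subseteq E$, so $\mu(E^*Y^L)\le r^7\mu(E^*)$.

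Lemma~\ref{lem:pet} now provides a stable space $X\subseteq E$, with $\mu(X)\ge\mu(E)/(2r^7)$, to which Lemma~\ref{lem:growth} applies. By that lemma and \eqref{eq:small}, the support $S$ of $X_{\le W}$ satisfies $\#S\le\exp(O(\lambda))$.

The part of $X$ of weight at most $W$ vanishes on $\Sigma\setminus S$. So \eqref{eq:small} and \eqref{eq:extremal} give
\[
\frac{\mu(E)}{r^8}\le\mu(X)-\exp(-\lambda)\le\mu(E)-\mu(E|_{\Sigma\setminus S})\le\mu(E)\frac{\#S}{\#\Sigma}.
\]
Thus $\#\Sigma\le r^8\#S\le\exp(O(\lambda))$, as required.
\end{proof}

\begin{cor}\label{cor:single}
Let $f\in\F_q[T][x_1,\dots,x_\ell]$ have degree at most one in each variable. Let $c$ be its coefficient of $x_1\cdots x_\ell$, and put $d=\deg\gcd(c,F)$. Then the zeros of $f$ modulo $F$ in a box with $q^v$ points lie in at most $q^{o(r)}(1+q^{v+d-r})$ slices.
\end{cor}

\begin{proof}
If $v>r-d$, cut the box into boxes with $q^{r-d}$ points. Then apply Theorem~\ref{thm:multi} with $\cM=\{\{1,\dots,\ell\}\}$.
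\end{proof}

\subsection{Hyperbolas}
For irreducible $F$ and $m=n$, Cilleruelo and Shparlinski \cite{CS} bounded $H_{F,a}$ by $q^{o(m)}(1+q^{3m/2-r/2})$; see \cite[Lemma~5.1]{B1}. The simplest case of Corollary~\ref{cor:single} gives the expected bound. Over $\mathbb Z$, compare \cite[Conjecture~1]{CG}.

\begin{lem}\label{lem:hyp}
If $\gcd(a,F)=1$ and $m,n\ge0$, then
\[
H_{F,a}(\cI_m,\cI_n)\le q^{o(r)}(1+q^{m+n-r}).
\]
\end{lem}

\begin{proof}
Each variable determines the other modulo $F$. This proves the bound if $m>r$ or $n>r$. Otherwise each slice contains at most one solution, and Corollary~\ref{cor:single} applies with $d=0$.
\end{proof}

\subsection{Sums of inverses}
For initial intervals, Bagshaw and Kerr bounded $E^{\inv}_{F,k}$ by $q^{o(m)}(q^{km}+q^{(3k-1)m-r})$. When $k=2$, the second term can be replaced by $q^{7m/2-r/2}$. Both results are stated in \cite[Section~3.3]{B2}. We prove the optimal bound, for all intervals and all moduli.

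\begin{thm}\label{thm:energy}
For fixed $k\ge1$ and $0\le m\le r$,
\[
E^{\inv}_{F,k}(\cI_m)\le q^{o(r)}\big(q^{km}+q^{2km-r}\big).
\]
\end{thm}

\begin{proof}
Sort the $k$-tuples of invertible elements of $\cI_m$ into $q^{o(r)}$ classes, according to the values of all the divisors
\[
G_I=\gcd\Big(\sum_{i\in I}\ov{x_i},F\Big),\qquad\emptyset\ne I\subseteq\{1,\dots,k\}.
\]
Fix a class $\cC$ and put $d_I=\min\{\deg G_I,m\}$. Define $\delta(\emptyset)=0$ and
\[
\delta(I)=d_I+\max_{i\in I}\delta(I\setminus\{i\}),\qquad\delta=\delta(\{1,\dots,k\}).
\]
Then $\delta=d_{I_1}+\dots+d_{I_k}$ for some chain $I_1\subset\dots\subset I_k$ with $\#I_j=j$. Choose the variables in the order given by this chain. The $j$-th one is determined modulo $G_{I_j}$ by the earlier ones, so
\begin{equation}\label{eq:class}
\#\cC\le q^{km-\delta}.
\end{equation}

Now fix a set $I$, a residue $c$ and the values of $x_i$ for $i\notin I$. Restrict $(x_i)_{i\in I}$ to a box with at most $q^r$ points. We claim that at most $q^{\delta(I)+o(r)}$ such tuples in $\cC$ satisfy $\sum_{i\in I}\ov{x_i}\equiv c\Mod F$.

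This is trivial for $I=\emptyset$. Otherwise we may assume that $\gcd(c,F)=G_I$. The solutions then lie in at most $q^{d_I+o(r)}$ slices of the box. This is clear if $d_I=m$. If $d_I<m$, it follows from Corollary~\ref{cor:single} applied to $cx_I-\sum_{i\in I}x_{I\setminus\{i\}}$. Induction on $\#I$ within each slice now proves the claim.

Cut $\cI_m^k$ into $\max\{1,q^{km-r}\}$ boxes with at most $q^r$ points. By the claim, the number $N_\cC(c)$ of tuples in $\cC$ with $\ov{x_1}+\dots+\ov{x_k}\equiv c$ is at most $q^{\delta+o(r)}(1+q^{km-r})$. With \eqref{eq:class}, this gives
\[
\sum_{c\in\cR}N_\cC(c)^2\le q^{km+o(r)}(1+q^{km-r}).
\]
The theorem follows by the Cauchy--Schwarz inequality over the classes.
\end{proof}

\subsection{Products of matrices}
Let $0\le k_1\le k_2$ with $k_1+k_2\le r$, and let $b\in\cR^*$. Consider the tuples $\bh=(h_1,\dots,h_5)$ in which $h_1,h_3,h_5$ have degree less than $k_1$ and $h_2,h_4$ have degree less than $k_2$. Put $(y_1,\dots,y_5)=(h_1,bh_2,h_3,bh_4,h_5)$ and
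\begin{gather*}
\sU(y)=\begin{pmatrix}1&y\\0&1\end{pmatrix},\qquad\sL(y)=\begin{pmatrix}1&0\\y&1\end{pmatrix},\\
g(\bh)=\sU(y_1)\sL(y_2)\sU(y_3)\sL(y_4)\sU(y_5)\in\mathrm{SL}_2(\cR).
\end{gather*}
The lower left entry of $g(\bh)$ is $c=y_2+y_4+y_2y_3y_4$. We call $\bh$ \emph{good} if each of
\begin{equation}\label{eq:six}
y_2,\quad y_3,\quad y_4,\quad1+y_2y_3,\quad1+y_3y_4,\quad c
\end{equation}
has greatest common divisor with $F$ of degree at most $k_1/2$.

\begin{lem}\label{lem:words}
\textup{(i)} Let $G\mid F$. The proportion of $\bh$ for which $G$ divides a given expression in \eqref{eq:six} is at most $q^{-\min\{\deg G,k_1\}}$. Hence all but a proportion $q^{-k_1/2+o(r)}$ of the $\bh$ are good.

\textup{(ii)} Let $g=(g_{ij})\in\mathrm{SL}_2(\cR)$ and $d=\deg\gcd(g_{21},F)$. At most $q^{2d+o(r)}$ good $\bh$ satisfy $g(\bh)=g$.
\end{lem}

\begin{proof}
(i) Each condition confines one variable to at most one class modulo $G$, once the others are given. For $c=y_4+y_2(1+y_3y_4)$ this holds because $G\mid c$ forces $1+y_3y_4$ to be coprime to $G$. The second assertion follows from the divisor bound.

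(ii) We may assume that $d\le k_1/2$. Now $c=g_{21}$ is fixed. Comparing entries in $\sU(-y_1)g\sU(-y_5)=\sL(y_2)\sU(y_3)\sL(y_4)$ gives the first three of the following congruences modulo $F$. Inserting the first two into the formula for $c$ gives the last two.
\begin{align*}
y_3y_4&\equiv g_{11}-1-cy_1,\\
y_2y_3&\equiv g_{22}-1-cy_5,\\
cy_1y_5&\equiv g_{22}y_1+g_{11}y_5+y_3-g_{12},\\
cy_1y_2&\equiv g_{11}y_2+y_4-c,\\
cy_4y_5&\equiv g_{22}y_4+y_2-c.
\end{align*}

Cut the ranges of $h_1$ and $h_5$ into $q^d$ intervals each. In each of the $q^{2d}$ resulting boxes, Theorem~\ref{thm:multi} applies to this system. It also applies to any single one of the congruences, once the variable that occurs only on its right-hand side is fixed. So it suffices to show that each slice of such a box contains at most $q^{o(r)}$ good solutions.

If $\deg\gcd(v,F)\le k_1$, then the residue of $vy_i$ determines $h_i$, because $k_1+k_2\le r$. Consequently, for good $\bh$, any two of $h_2,h_3,h_4$ determine the third through the value of $c$. The first two congruences then determine $h_1$ and $h_5$.

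Suppose that $h_1$ is fixed. The first congruence places $(h_3,h_4)$ in $q^{o(r)}$ slices, and in each of them it determines the other variable. So there are at most $q^{o(r)}$ good solutions. The case of fixed $h_5$ is symmetric.

If $h_3$, $h_4$ or $h_2$ is fixed, we use the third, fourth or fifth congruence respectively. At a cost of $q^{o(r)}$, this fixes $h_1$, or $h_5$, or a second variable among $h_2,h_3,h_4$. All of these cases have been treated.
\end{proof}

\section{Proofs of main results}

In each proof, $S$ denotes the sum to be estimated.

\subsection{Proof of Theorem~\ref{thm:I}}
We start as in \cite{B1}. Let $\cX=\{x\in\cR^*:\deg_F(a\ov x)<r-n\}$. By \eqref{eq:orth},
\begin{equation}\label{eq:open}
S=q^n\sum_s\alpha_s\sum_{x\in\cX}e_F(at_0\ov x)e_F(sx).
\end{equation}
The Cauchy--Schwarz inequality and \eqref{eq:orth} give
\begin{equation}\label{eq:CS}
|S|^2\le q^{2n+m}\|\balpha\|_2^2\,N,
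\end{equation}
where $N$ is the number of $(x,x')\in\cX^2$ with $\deg_F(x-x')<r-m$.

Put $G=\gcd(a,F)$, $d=\deg G<r$, $F_0=F/G$ and $a_0=a/G$. For $x\in\cX$ there is some $y\ne0$ with
\[
xy\equiv a_0\Mod{F_0},\qquad\deg y<r-d-n.
\]
So we may assume that $r-d-n>0$, and then $\#\cX\le q^{r-n}$. For fixed $x'$, the variable $x$ runs over an interval of size $q^{r-m}$. Lemma~\ref{lem:hyp}, with modulus $F_0$, leaves at most $q^{o(r)}(1+q^{r-m-n})$ choices for it. Thus
\[
N\le q^{r-n+o(r)}(1+q^{r-m-n}),
\]
and \eqref{eq:CS} gives the upper bound.

Now suppose that $\gcd(a,F)=1$, that $n<r$ and that the intervals are initial. Then equality holds in \eqref{eq:CS} for some $\balpha\ne0$. Moreover, $\#\cX$ is the number of polynomials of degree less than $r-n$ that are coprime to $F$. These include $1$ and all but at most $r$ of the monic irreducible polynomials of degree $r-n-1$. Hence
\begin{equation}\label{eq:X}
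\#\cX\ge q^{r-n-o(r)}.
\end{equation}
The diagonal gives $N\ge\#\cX$. The subgroup $\{\deg_Fx<r-m\}$ of $\cR$ has $q^m$ cosets, so also $N\ge q^{-m}(\#\cX)^2$. These two bounds prove the last assertion. \qed

\subsection{Proof of Theorem~\ref{thm:sets}}
Let $\cJ$ be an interval of size $q^l$ with $l\le r$, and let $|\gamma_y|\le1$. Orthogonality and Theorem~\ref{thm:energy} give
\begin{equation}\label{eq:moment}
\sum_{s\in\cR}\Big|\sum_{y\in\cJ}\gamma_ye_F(s\ov y)\Big|^{2k}\le q^rE^{\inv}_{F,k}(\cJ)\le q^{o(r)}\big(q^{r+kl}+q^{2kl}\big).
\end{equation}
Formula \eqref{eq:open} remains valid for $s\in\cS$. We substitute $x=a\ov y$ with $\deg y<r-n$, and apply H\"older's inequality and \eqref{eq:moment} with $l=r-n$. This gives the upper bound.

Suppose that $\#\cS=q^r$, $n<r$ and $t_0=0$. Then the first inequality in \eqref{eq:moment} is an equality, and so is H\"older's inequality for a suitable $\balpha$. The energy is at least $\max\{(\#\cX)^k,q^{-r}(\#\cX)^{2k}\}$, so \eqref{eq:X} completes the proof. \qed

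\subsection{Proof of Theorem~\ref{thm:II}}
Normalize so that $\|\balpha\|_2=\|\bbeta\|_2=1$. Let $\PP$ be the projective line over $\cR$, that is, the set of unimodular pairs $(z_1:z_2)$ up to units. The group $\Gamma=\mathrm{GL}_2(\cR)/\cR^*$ acts on $\PP$, and hence unitarily on $\ell^2(\PP)$. Define unit vectors $f$ and $f'$ by
\[
f(x:1)=q^{-r/2}\sum_s\alpha_se_F(sx),\qquad f'(1:y)=q^{-r/2}\,\ov{\sum_t\beta_te_F(aty)},
\]
each being zero at all other points. Here the bar denotes complex conjugation. Then $S=q^r\langle f,f'\rangle$.

We shall use Lemma~\ref{lem:words} with $b=\ov a$ and
\[
k_1=\min\{r-m,\lfloor r/2\rfloor\},\qquad k_2=\min\{r-n,r-k_1\}.
\]
These satisfy $k_1\le k_2$ and $k_1+k_2\le r$. There are $q^v$ tuples $\bh$, where $v=3k_1+2k_2$.

The group $\{\sU(h):\deg h<k_1\}$ acts on $f$ by a character, since $e_F(sh)=e_F(s_0h)$ for $s\in\cI_m$. In the same way, $\{\sL(bh):\deg h<k_2\}$ acts on $f'$ by a character. Let $P$ and $P'$ be the orthogonal projections onto the corresponding eigenspaces. Each is an average over its group, with coefficients of modulus one. We have
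\[
|\langle f,f'\rangle|^2\le\|P'f\|^2=\langle PP'Pf,f\rangle\le\|PP'Pf\|.
\]
Squaring gives
\begin{equation}\label{eq:five}
|\langle f,f'\rangle|^4\le\langle PP'PP'Pf,f\rangle\le q^{-v}\sum_{\bh}|\langle g(\bh)f,f\rangle|.
\end{equation}

We next prove a mean value estimate. The stabilizer $\Gamma_\infty$ of $(1:0)$ consists of the maps $x\mapsto zx+y$ with $z\in\cR^*$ and $y\in\cR$. For a unit vector $\phi\in\ell^2(\PP)$, put $\widehat\phi(t)=q^{-r/2}\sum_xe_F(tx)\ov{\phi(x:1)}$. Since $\balpha$ is supported on units, Parseval's identity gives
\[
\sum_{g\in\Gamma_\infty}|\langle gf,\phi\rangle|^2=\sum_{z,y}\Big|\sum_s\alpha_se_F(sy)\widehat\phi(sz)\Big|^2=q^r\sum_s|\alpha_s|^2\sum_z|\widehat\phi(sz)|^2\le q^r.
\]
Let $G\mid F$ have degree $d$. The cosets $g\Gamma_\infty$ with $G\mid g_{21}$ correspond to the points $(z_1:z_2)$ with $G\mid z_2$. There are at most $q^{2r-d}/\#\cR^*$ such points. Therefore
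\begin{equation}\label{eq:L2}
\sum_{g\in\Gamma,\ G\mid g_{21}}|\langle gf,f\rangle|^2\le q^{2r-d+o(r)}.
\end{equation}

By the hypothesis on $q$ and $F$, the equation $z^2=1$ has at most $q^{o(r)}$ solutions in $\cR$. So each element of $\Gamma$ has at most $q^{o(r)}$ preimages in $\mathrm{SL}_2(\cR)$.

Consider the good $\bh$ with $\gcd(c,F)=G$. By Lemma~\ref{lem:words}, there are at most $q^{v-d}$ of them, and at most $q^{2d+o(r)}$ have a given image in $\Gamma$. By the Cauchy--Schwarz inequality and \eqref{eq:L2}, their contribution to \eqref{eq:five} is at most
\[
q^{-v}\big(q^{v-d}\cdot q^{2d}\cdot q^{2r-d+o(r)}\big)^{1/2}=q^{r-v/2+o(r)}.
\]
There are at most $q^{o(r)}$ choices of $G$. The tuples that are not good contribute at most $q^{-k_1/2+o(r)}$, which is no larger because $v\le2r+k_1$. We conclude that
\[
|S|\le q^{r+(2r-v)/8+o(r)}.
\]

If $k_1=r-m$, then $v=\min\{5r-3m-2n,\,3r-m\}$. Otherwise $n\le m\le\lfloor r/2\rfloor=k_1$, and $v=2r+\lfloor r/2\rfloor$. These values give the three terms of the theorem. \qed

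\subsection{Proof of Theorem~\ref{thm:gauss}}
For $F\nmid t$, completing the square gives
\[
G_F(s,at)=e_F(-s^2\ov{4at})G_F(0,at),
\]
and $|G_F(0,at)|=q^{r/2}$ by \cite[Lemma~A.1]{B1}. The map $s\mapsto-\ov{4a}s^2$ is at most two-to-one on the field $\cR$. The result now follows from H\"older's inequality in $s$ and from \eqref{eq:moment} with $\cJ=\cI_n$. \qed

\end{document}
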